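# Explainable Information Design Is Free in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Lin, Tang and Tucker-Foltz showed that restricting an information designer to convex partitions of an $m$-dimensional state space can reduce his payoff to $1/(m+1)$ of the optimum. We show that, given a little slack, dimension has the opposite effect. We use *scorecards*, which give each signal an affine score and send the signal with the highest score. For every prior with a density on $[0,1]^m$, every utility and every $K$, a scorecard with $K$ signals attains the **full** optimal value of $K$-signal policies, provided each posterior mean may move by $4\sqrt{\ln m/m}$ in each coordinate. This tolerance is optimal up to a constant factor.

Without any tolerance, the price of explainability is exactly $1$ whenever the utility ignores one direction of the state, and the worst-case additive loss for Lipschitz utilities is $\Theta(1/\sqrt m)$. For utilities that are Lipschitz in the average coordinate distance, $O(K/\delta^2)$ attributes suffice for loss $\delta$, whatever the dimension. For finite priors in general position we give a polynomial-time algorithm.

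## 1 Introduction

In information design (Kamenica and Gentzkow, 2011), a designer commits to a rule that turns a state into a signal, in order to influence a receiver. Optimal rules may randomize or pool distant states, which makes them hard to publish and audit. Chen et al. (2025) asked how much is lost by insisting on an *explainable* rule, one that reveals which cell of a convex partition contains the state. For utilities that depend on the posterior mean, they proved that the worst-case fraction retained, the *price of explainability* (PoE), is $1/(m+1)$ in dimension $m$. They left open which broad conditions make this fraction independent of the dimension and of the number of signals.

Their bound suggests that explanations become useless as attributes accumulate. The following example points the other way.

**Example 1.1.** A student's GPA $\theta_1$ is uniform on $[0,1]$. A school earns $1$ if the market's posterior mean of the GPA is $1/3$ or $2/3$, and $0$ otherwise. Announcing "high" with probability $\theta_1$ earns $1$, while no interval partition earns more than $2/3$ (Chen et al., Examples 2.1 and 2.2).

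Now add an attendance rate $\theta_2$, uniform and independent, that the market ignores. Announce "high" exactly when $\theta_1\ge\theta_2$. The cells are triangles with mean GPAs $2/3$ and $1/3$, so this deterministic linear rule earns $1$.

Here the second attribute serves as a lottery. We show that it need not be independent of the first, and that in high dimensions no attribute needs to be irrelevant.

### 1.1 Our Contributions

**Overview of Results.** Results (1)–(3) hold for every prior with a density and never increase the number of signals.

1. **One spare direction.** If the utility is constant along some direction, the PoE is exactly $1$ (Theorem 3.1). This covers every receiver with at most $m$ actions when the designer cares only about the action.
2. **Arbitrary utilities (main result).** With tolerance $O(\sqrt{\log m/m})$ on every posterior mean, a scorecard loses nothing (Theorem 4.1). With a small constant fraction of this tolerance, half of the value can be lost. Extra signals can reduce the required tolerance by at most a logarithmic factor.
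3. **Continuous utilities, no tolerance.** For log-Lipschitz utilities the PoE is bounded below independently of $m$ and $K$, and tends to $1$ as $m$ grows (Corollary 4.1). Together with (1), this answers the question of Chen et al. For Lipschitz utilities the worst-case additive loss is $\Theta(1/\sqrt m)$ (Theorem 4.2). Under a stronger Lipschitz condition, a scorecard on few attributes suffices (Theorem 4.3).
4. **Computation.** For finite priors that put little mass on each hyperplane, one linear program converts any policy into a nearly equivalent scorecard (Theorem 5.1).

These results are consistent with the $1/(m+1)$ bound, whose instance rewards only $m+1$ exact posterior means.

**Overview of Techniques.** The probabilities and first moments of the signals form a convex set whose extreme points are convex partitions. We observe that an extreme point can always be reached by moving all posterior means along one direction of our choice. In high dimensions there is a direction in which the state barely varies, so the average movement is small.

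This is not enough for Result (2), because a rare and valuable signal could be pushed far into a tail. We use a fixed-point argument that weights each signal by the inverse of its own probability, as in proportionally fair allocation. Its dual variables split the state space into regions. Within a region, every signal is either reasonably likely or less valuable than the region's most likely signal. The latter signals can be merged away at no loss, and the former move very little.

### 1.2 Additional Related Work

**Partitional policies.** Dworczak and Martini (2019), Malamud and Schrimpf (2021) and Dworczak and Kolotilin (2024) give conditions on the utility under which partitions are optimal. Bacchiocchi et al. (2026) determine the one-dimensional PoE under the uniform prior. Our tolerance implies the approximate obedience used in algorithmic persuasion (Dughmi and Xu, 2016).

**Extreme points and power diagrams.** Kleiner et al. (2024) describe finitely supported extreme distributions of posterior means. Step 1 of our main proof is a version of their affine-independence argument, which Chen et al. also use. Bourne et al. (2026) and Whitmeyer (2026) characterize extreme barycenter vectors as hierarchical power diagrams, and Brieden and Gritzmann (2012) treat finite point sets. Lemmas 3.1–3.3 are essentially contained in these works, and we include proofs for completeness. Our contribution is to bound how far an arbitrary policy is from such a diagram.

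**Purification.** Dvoretzky, Wald and Wolfowitz (1951) remove randomization while preserving finitely many integrals, with no control on the shape of the cells. Ercan (2026, Section 12) obtains partitions with prescribed polynomial moments by breaking ties with a higher-degree cost. Our spare direction plays a similar role while keeping the boundaries linear.

## 2 Preliminaries

**The environment.** The state $\theta$ lies in $\Theta=[0,1]^m$, where $m\ge2$. We call its coordinates *attributes* and write $o$ for the center of $\Theta$. A finite nonzero measure is *regular* if every hyperplane is null. Until Section 5 the prior $F$ is regular, which includes every prior with a density.

A *policy* with finite signal set $I$ is a family of measurable functions $\pi_i\ge0$ with $\sum_{i\in I}\pi_i=1$. We write
$$p_i=\int\pi_i\,dF,\qquad y_i=\int\pi_i(\theta)\,\theta\,dF,\qquad \mu_i=y_i/p_i .$$
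Given a utility $u:\Theta\to[0,1]$, the policy has value $U(\pi)=\sum_i p_iu(\mu_i)$, where signals with $p_i=0$ are omitted. Let $\mathsf{OPT}(K)$ be the supremum of $U$ over policies with at most $K$ signals.

**Explainable policies.** A *$K$-convex-partitional* policy covers $\Theta$ by at most $K$ convex cells with disjoint interiors and reveals the cell. We mostly use a special case with a short description.

**Definition 2.1 (Scorecard).** A *scorecard* consists of distinct affine functions $s_i$, $i\in I$. It sends the signal with the highest score $s_i(\theta)$, breaking ties by index.

The cells of a scorecard form a power diagram, so they are convex.

**Price of explainability.** For a *tolerance* $\varepsilon\ge0$, let
$$u_\varepsilon(\mu)=\sup\{u(\nu):\nu\in\Theta,\ \|\nu-\mu\|_\infty\le\varepsilon\},\qquad U_\varepsilon(\pi)=\sum_ip_i\,u_\varepsilon(\mu_i).$$

**Definition 2.2.** When $\mathsf{OPT}(K)>0$, let $\mathsf{PoE}_\varepsilon=\sup_\pi U_\varepsilon(\pi)/\mathsf{OPT}(K)$, where $\pi$ ranges over $K$-convex-partitional policies.

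The quantity $\mathsf{PoE}=\mathsf{PoE}_0$ is the one studied by Chen et al. To interpret the tolerance, suppose the receiver's payoffs are affine in the state with values in $[0,1]$. Their gradients then have $\ell_1$-norm at most $1$. An action that is optimal at $\nu$ is therefore $2\varepsilon$-optimal at $\mu$ whenever $\|\nu-\mu\|_\infty\le\varepsilon$.

## 3 Price of Explainability with a Spare Direction

**Theorem 3.1.** *Suppose there is $v\ne0$ such that $u(\mu)=u(\nu)$ whenever $\mu-\nu\in\mathbb Rv$. Then every $K$-signal policy has the same value as some $K$-convex-partitional policy. Hence $\mathsf{PoE}=1$.*

For example, suppose the receiver has $n\le m$ actions with affine payoffs and the designer cares only about the action. The gradients of the payoff differences span at most $m-1$ dimensions, so a suitable $v$ exists.

### 3.1 Extreme Policies

Fix a regular measure $\rho$ and a signal set $I$, and define $p_i,y_i$ using $\rho$. The *moment vector* of $\pi$ is $z(\pi)=(p_i,y_i)_{i\in I}$. The set $Z$ of moment vectors is convex, and it is compact by weak-* compactness. Call $\pi$ *extreme* if $z(\pi)$ is an extreme point of $Z$. Statements about policies hold almost everywhere.

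Every linear functional on moment vectors has the form $\sum_i\int\pi_is_i\,d\rho$ for affine scores $s_i$. Group signals with identical scores into *classes*. The *region* $\Theta_G$ of a class $G$ is the set where its score strictly exceeds those of all other classes. By regularity, the regions partition $\Theta$ up to a null set. A policy maximizes the functional exactly when it sends only signals of $G$ on each $\Theta_G$.

The next three lemmas are proved in Appendix A.

**Lemma 3.1.**

*(a) If $\pi$ is not deterministic, there are $i\ne j$ with the following property. For every $v\in\mathbb R^m$ and all small $|t|$, adding $tv$ to $y_i$ and $-tv$ to $y_j$ keeps $z(\pi)$ in $Z$.*

*(b) A policy is extreme if and only if every policy with the same moment vector is deterministic.*

By (b), adding or deleting signals of probability zero preserves extremality.

**Lemma 3.2 (Gluing).** *Fix scores. For each class $G$ with $\rho(\Theta_G)>0$, choose an extreme policy for $\rho|_{\Theta_G}$ with signal set $G$. The policy that follows these choices on their regions is extreme for $\rho$.*

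**Lemma 3.3.** *Let $\pi$ be extreme. There are scorecards with the same signal probabilities as $\pi$ whose posterior means are arbitrarily close to those of $\pi$. Some convex-partitional policy has exactly the moment vector $z(\pi)$.*

### 3.2 Proof of Theorem 3.1

**Lemma 3.4 (Spare direction).** *For every policy $\pi$ and every $v\ne0$, there is an extreme policy $\pi'$ with $p_i'=p_i$ and $y_i'-y_i\in\mathbb Rv$ for all $i$.*

*Proof.* The vectors in $Z$ that satisfy these constraints form a nonempty compact convex set $Z'$. Let $z'$ be an extreme point of $Z'$. If a nondeterministic policy had moment vector $z'$, Lemma 3.1(a) would make $z'$ the midpoint of a nontrivial segment in $Z'$. So all policies with moment vector $z'$ are deterministic, and Lemma 3.1(b) applies. ∎

Theorem 3.1 follows from Lemmas 3.4 and 3.3, since the probabilities are unchanged and each posterior mean moves only along $v$.

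## 4 Price of Explainability in High Dimensions

We now drop all assumptions on the utility. Let $\varepsilon_m=4\sqrt{\ln m/m}$.

**Theorem 4.1.**

- ***PoE lower bound.*** *For every regular prior, every utility and every $K$-signal policy $\pi^*$, there is a scorecard $\pi$ with at most $K$ signals such that $U_{\varepsilon_m}(\pi)\ge U(\pi^*)$. Hence $\mathsf{PoE}_{\varepsilon_m}\ge1$.*
- ***PoE upper bound.*** *For all large $m$, there is an instance with a density for which $\mathsf{PoE}_{\varepsilon_m/800}\le\frac12+o(1)$ when $K=2$.*
- ***Extra signals.*** *For all large $m$, there is an instance with a density and $\mathsf{OPT}(2)=1$ in which every finite convex partition has $U_\varepsilon<1$ for $\varepsilon=1/(100\sqrt{m\ln m})$.*

We have not optimized the constants. The two negative parts are proved in Appendix B. The positive part also has a consequence without tolerance.

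**Corollary 4.1.** *If $u>0$ and $\ln u$ is $L$-Lipschitz in $\|\cdot\|_\infty$, then for every regular prior and every $K$,*
$$\mathsf{PoE}\ge e^{-L\varepsilon_m}\ge e^{-3L}.$$

*Proof.* We have $u_\varepsilon\le e^{L\varepsilon}u$ and $\varepsilon_m\le4/\sqrt e<3$. ∎

### 4.1 Proof of Theorem 4.1: Lower Bound Part

For $2\le m<64$ we have $\varepsilon_m\ge1$, so the uninformative policy works. Assume $m\ge64$.

**Proposition 4.1.** *Let $\rho$ be regular. Let $\pi^*$ have $k$ signals, with masses $p_i^*>0$ and posterior means $\nu_i$, and let $u_i$ be real numbers. There is an extreme policy with the same signal set such that*
$$\sum_iu_ip_i\ge\sum_iu_ip_i^*,\qquad \|y_i-p_i\nu_i\|_\infty\le3.5\sqrt{\ln m/m}\;p_i\quad\text{for all }i.$$

To deduce the theorem, take $u_i=u(\nu_i)$. Lemma 3.3 gives a scorecard with the same probabilities $p_i$ and with $\|\mu_i-\nu_i\|_\infty\le\varepsilon_m$. Its value with tolerance is at least $\sum_iu_ip_i\ge U(\pi^*)$.

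We prove the proposition by induction on $k$, in four steps:

- reduce to at most $m+1$ signals;
- rebalance the signal probabilities by a fixed point;
- merge the signals that are rare within their region;
- apply Lemma 3.4 in each region.

**Step 1: Reducing to $k\le m+1$.** Suppose $k>m+1$. Choose $c\ne0$ with $\sum_ic_i=0$ and $\sum_ic_i\nu_i=0$. Changing its sign if necessary, assume $\sum_ic_iu_i\ge0$. The vectors
$$z(t)=\big(p_i^*+tc_i,\ (p_i^*+tc_i)\nu_i\big)_i$$
lie in the affine space $A=\{\sum_ip_i=\rho(\Theta),\ \sum_iy_i=\int\theta\,d\rho\}$, which contains $Z$.

Take the largest $t\ge0$ with $z(t)\in Z$. This point is not interior to $Z$ relative to $A$. Hence it maximizes over $Z$ a linear functional that is nonconstant on $A$. The scores of this functional are not all identical, so every class has fewer than $k$ signals.

A policy with moment vector $z(t)$ sends only signals of $G$ on $\Theta_G$. Its signals of positive mass have means $\nu_i$, and its objective $\sum_iu_ip_i$ is at least that of $\pi^*$. Apply the induction hypothesis in each region of positive measure and glue the results by Lemma 3.2.

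From now on $k\le m+1$. Normalize $\rho(\Theta)=1$.

**Step 2: Rebalancing.** Put $\Lambda=4m^{3/2}$ and $\tau=\min_ip_i^*/(2k)$. For a moment vector $z$, write $e_i=y_i-p_i\nu_i$. Define
$$D=\Big\{z\in Z:\sum_iu_ip_i\ge\sum_iu_ip_i^*\Big\},\qquad \Phi_a(z)=\sum_ia_i\big(p_i-\Lambda\|e_i\|_\infty\big).$$
Map $z\in D$ to the set of maximizers of $\Phi_{a(z)}$ over $D$, where $a_i(z)=1/\max\{p_i,\tau\}$. The set $D$ is nonempty, compact and convex. The objective is concave in its argument and jointly continuous. Kakutani's theorem therefore gives a fixed point $\bar z$. Let $a=a(\bar z)$.

The vector $z(\pi^*)$ lies in $D$ and has all $e_i=0$. Comparing it with $\bar z$ gives
$$\sum_ia_ip_i^*+\Lambda\sum_ia_i\|\bar e_i\|_\infty\le\sum_ia_i\bar p_i\le k .$$
In particular $a_i\le k/p_i^*<1/\tau$. So $\bar p_i>\tau$, and
$$a_i=1/\bar p_i,\qquad \|\bar e_i\|_\infty\le(k/\Lambda)\,\bar p_i. \tag{1}$$

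**Step 3: Merging rare signals.** There is $\lambda\ge0$ such that $\bar z$ maximizes $\Phi_a+\lambda\sum_iu_ip_i$ over all of $Z$. Indeed, if the $u_i$ are equal, then $D=Z$ and we take $\lambda=0$. Otherwise, always sending a signal with the largest $u_i$ satisfies the constraint of $D$ strictly, so a Lagrange multiplier exists.

Next write
$$-\Lambda a_i\|e_i\|_\infty=\min\{\langle w_i,e_i\rangle:\|w_i\|_1\le\Lambda a_i\}.$$
By the minimax theorem, there are $w_i$ with $\|w_i\|_1\le\Lambda/\bar p_i$ such that $\bar z$ maximizes over $Z$ the linear functional with scores
$$s_i(\theta)=\frac1{\bar p_i}+\lambda u_i+\langle w_i,\theta-\nu_i\rangle .$$
Take a policy with moment vector $\bar z$. It sends only signals of $G$ on each region $\Theta_G$ of these scores.

Fix a class $G$, and let $j\in G$ have the largest probability. For $i\in G$, the identity $s_i(\nu_i)=s_j(\nu_i)$ gives
$$\frac1{\bar p_i}+\lambda u_i=\frac1{\bar p_j}+\lambda u_j+\langle w_j,\nu_i-\nu_j\rangle\le\frac{1+\Lambda}{\bar p_j}+\lambda u_j. \tag{2}$$
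Call $i\in G$ *rare* if $\bar p_i<\bar p_j/(1+\Lambda)$. By (2), every rare signal has $\lambda u_i<\lambda u_j$, and hence $u_i<u_j$. Send $j$ in place of every rare signal of $G$, and do this in each class. The resulting policy has three properties.

1. The objective $\sum_iu_ip_i$ has not decreased.
2. Every remaining signal has its mean within $2k/\Lambda$ of $\nu_i$. This follows from (1), since the mass merged into $j$ is at most $k\bar p_j/\Lambda$ and $\Theta$ has $\ell_\infty$-diameter $1$.
3. Every remaining signal of $G$ has probability at least $q=1/(k(1+\Lambda))$ conditional on $\Theta_G$. This holds because $\rho(\Theta_G)\le k\bar p_j$.

**Step 4: Choosing a direction in each region.** For $\sigma\in\{\pm1\}^m$, put
$$\xi_\sigma(\theta)=\langle\sigma,\theta-o\rangle/m .$$
For fixed $\theta$ and uniformly random $\sigma$, we have $\mathbb E_\sigma e^{t\xi_\sigma}\le e^{t^2/(8m)}$ for all $t$. Substitute $t=\sqrt{3m}\,g$ and average over a standard Gaussian $g$. This gives
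$$\mathbb E_\sigma e^{3m\xi_\sigma^2/2}\le\mathbb E\,e^{3g^2/8}=2 .$$
So for each region there is a $\sigma$ with $\mathbb E\big[e^{3m\xi_\sigma(\theta)^2/2}\mid\Theta_G\big]\le2$.

Consider any signal that is sent only in $\Theta_G$ and has conditional probability at least $q$. By Jensen's inequality, its mean $\mu$ satisfies $e^{3m\xi_\sigma(\mu)^2/2}\le2/q$. That is,
$$|\xi_\sigma(\mu)|\le\sqrt{\frac{2\ln(2/q)}{3m}}. \tag{3}$$

Apply Lemma 3.4 to the merged policy on $\Theta_G$, with $v=\sigma$. The probabilities are unchanged, and each mean $\mu_i$ moves to $\mu_i'=\mu_i+t_i\sigma$. Here $t_i=\xi_\sigma(\mu_i')-\xi_\sigma(\mu_i)$, and (3) applies to both means.

Since $k\le2m$ and $m\ge64$, we have $2/q\le20m^{5/2}\le m^{13/4}$. Therefore
$$\|\mu_i'-\nu_i\|_\infty\le\frac{2k}\Lambda+|t_i|\le\frac1{\sqrt m}+2\sqrt{\frac{13\ln m}{6m}}\le3.5\sqrt{\frac{\ln m}m}.$$
By Lemma 3.2, the glued policy is extreme. This proves Proposition 4.1. ∎

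### 4.2 Lipschitz Utilities

For Lipschitz utilities only the average movement matters. The logarithm then disappears, and the bound holds in any norm.

**Theorem 4.2.** *Let $u$ be $L$-Lipschitz in a norm $\|\cdot\|$, and let $R^2=\mathbb E\|\theta-\mathbb E\theta\|^2$. For every $K$-signal policy $\pi^*$ there is a $K$-convex-partitional policy $\pi$ with*
$$U(\pi)\ge U(\pi^*)-2LR/\sqrt m .$$
*The order is tight. Under the uniform prior, some utility that is $1$-Lipschitz in $\|\cdot\|_\infty$ forces a loss of at least $1/(160\sqrt m)$ when $K=2$.*

The quantity $LR$ bounds the effect that any disclosure can have on the payoff. Explainability costs at most a $2/\sqrt m$ fraction of this bound.

*Proof.* Let $X=\theta-\mathbb E\theta$. Its covariance $\Sigma$ is invertible by regularity. Since $\mathbb E[X^\top\Sigma^{-1}X]=m$, some nonzero value $v$ of $X$ satisfies
$$\|v\|^2\le(R^2/m)\,v^\top\Sigma^{-1}v .$$
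Put $\xi(\theta)=v^\top\Sigma^{-1}(\theta-\mathbb E\theta)/(v^\top\Sigma^{-1}v)$. Then $\mathbb E\xi^2=1/(v^\top\Sigma^{-1}v)$ and $\xi(\theta+tv)=\xi(\theta)+t$.

Lemmas 3.4 and 3.3 give a convex partition with the same probabilities as $\pi^*$ and with means $\mu_i=\mu_i^*+t_iv$. By Jensen's inequality,
$$\sum_ip_i|t_i|\le\sum_ip_i\big(|\xi(\mu_i)|+|\xi(\mu_i^*)|\big)\le2\,\mathbb E|\xi|. \tag{4}$$
The loss is thus at most $2L\|v\|\sqrt{\mathbb E\xi^2}\le2LR/\sqrt m$. Tightness is proved in Appendix B.3. ∎

### 4.3 Scorecards with Few Attributes

A scorecard that reads every attribute may still be long. It can be shortened when no single attribute matters much, as when the payoff is an average over many receivers who each care about one attribute.

**Theorem 4.3.** *For every regular prior and every integer $1\le d<m$, there is a set $T$ of at most $d+1$ attributes with the following property. If $u$ is $L$-Lipschitz in the norm $\frac1m\|\cdot\|_1$, then for every $K$-signal policy $\pi^*$, some scorecard $\pi$ with at most $K$ signals reads only $T$ and satisfies*
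$$U(\pi)\ge U(\pi^*)-2L\sqrt{K/d}.$$

*Proof.* Regard $x_j=\theta_j-\frac12$ as an element of $L^2(F)$, of norm at most $\frac12$. Draw $j_1,\dots,j_d$ independently and uniformly from $[m]$, and let $\eta_t$ be independent random signs. We use symmetrization and then the contraction principle (Ledoux and Talagrand, 1991, Chapter 4), which says that applying a $1$-Lipschitz function to each term does not increase the expected supremum of a Rademacher sum. This gives
$$\mathbb E\sup_{\|a\|_2\le1}\Big(\frac1m\sum_j|\langle a,x_j\rangle|-\frac1d\sum_t|\langle a,x_{j_t}\rangle|\Big)\le\frac2d\,\mathbb E\Big\|\sum_t\eta_tx_{j_t}\Big\|_2\le\frac1{\sqrt d}.$$
Fix a sample for which the supremum is at most $1/\sqrt d$. Let $T$ consist of the sampled attributes and one further attribute $j_0$.

The marginal of $F$ on $T$ is regular. Apply Lemmas 3.4 and 3.3 in $\mathbb R^T$ to the policy $\mathbb E[\pi^*\mid\theta_T]$, in the direction of coordinate $j_0$. For any $\gamma>0$, we obtain a scorecard $\pi$ on $T$ that has the same probabilities as $\pi^*$ and whose means are within $\gamma$ of those of $\pi^*$ in every sampled attribute.

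Let $a_i=\pi_i-\pi_i^*$. Then $\langle a_i,x_j\rangle=p_i(\mu_{ij}-\mu_{ij}^*)$ and $\|a_i\|_2^2\le2p_i$. By the choice of the sample,
$$\sum_ip_i\,\tfrac1m\|\mu_i-\mu_i^*\|_1\le\gamma+\sum_i\sqrt{2p_i/d}\le\gamma+\sqrt{2K/d}.$$
Take $\gamma$ small. ∎

## 5 Computing Explainable Policies

Chen et al. prove that exact optimization over interval partitions is NP-hard, and they ask about discrete state spaces. Here $F$ is an explicitly given rational prior with finite support. Let $\alpha$ be the largest probability of a hyperplane. For $N$ equally likely states in general position, $\alpha\le m/N$.

**Theorem 5.1.** *Given $F$ and a rational $K$-signal policy $\pi^*$, one can compute in polynomial time a scorecard $\pi$ with the same signal set such that, for all affine $f_i:\Theta\to[0,1]$,*
$$\Big|\sum_i\int(\pi_i-\pi_i^*)f_i\,dF\Big|\le\delta:=\frac1{\sqrt m}+\binom K2\alpha .$$

*Proof.* Choose the signs $\sigma_j$ one at a time, so that $\sigma_j(\theta_j-\frac12)$ has nonpositive $L^2(F)$ inner product with the preceding partial sum. Then $\mathbb E\xi_\sigma^2\le1/(4m)$.

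Solve the linear program that maximizes $\sum_{i=1}^K i\,\langle\sigma,y_i\rangle$ over policies with $p_i=p_i^*$ and $y_i-y_i^*\in\mathbb R\sigma$. Let $\pi'$ be a solution. The dual gives numbers $b_i$ and vectors $w_i\perp\sigma$ such that $\pi'$ sends only signals that maximize
$$s_i(\theta)=\langle i\sigma+w_i,\theta\rangle+b_i .$$
Let $\pi$ be the scorecard with these scores. Their gradients are distinct, so $\pi$ differs from $\pi'$ only on at most $\binom K2$ hyperplanes. This accounts for the second term of $\delta$.

Write $\mu_i'=\mu_i^*+t_i\sigma$. As in (4), $\sum_ip_i|t_i|\le2\,\mathbb E|\xi_\sigma|\le1/\sqrt m$. Since $|\langle\nabla f_i,\sigma\rangle|\le1$, this accounts for the first term. ∎

Suppose there are $K$ actions and both players have affine payoffs in $[0,1]$. An optimal obedient policy $\pi^*$ is found by the usual linear program. The scorecard of Theorem 5.1 loses at most $\delta$ for the designer, and the receiver gains at most $2\delta$ in expectation from any rule for disobeying it.

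## 6 Conclusions

The $1/(m+1)$ price of explainability depends on pinning posterior means precisely in every direction. It disappears with one spare direction or with tolerance $\Theta(\sqrt{\log m/m})$, and under Lipschitz continuity the loss shrinks as the dimension grows.

Our guarantees concern convex cells and scorecards, not axis-aligned decision trees. Three questions remain open:

- Can the scorecard of Theorem 4.1 be found in polynomial time?
- What is the exact tolerance threshold when extra signals are allowed?
- How few attributes suffice when tolerance is measured in $\|\cdot\|_\infty$?

## Appendix A: Omitted Proofs in Section 3

### A.1 Proof of Lemma 3.1

(a) There are $i\ne j$, $\gamma>0$ and a set $B$ of positive measure on which $\pi_i,\pi_j\ge\gamma$. By regularity, the Gram matrix of $1,\theta_1,\dots,\theta_m$ on $B$ is invertible. So there is an affine $h$ with $\int_Bh\,d\rho=0$ and $\int_Bh\,\theta\,d\rho=v$. Add $th\mathbf 1_B$ to $\pi_i$ and subtract it from $\pi_j$. For small $|t|$, the result is a policy.

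(b) The "only if" direction follows from (a). Conversely, suppose $z(\pi)$ is the midpoint of $z(\pi')\ne z(\pi'')$. Then $(\pi'+\pi'')/2$ is not deterministic and has moment vector $z(\pi)$. ∎

### A.2 Proof of Lemma 3.2

The glued policy maximizes the functional defined by the scores. So does any policy with the same moment vector, and that policy therefore sends only signals of $G$ on $\Theta_G$. Its restriction to $\Theta_G$ has the same moment vector as the chosen extreme policy, so it is deterministic. Lemma 3.1(b) completes the proof. ∎

### A.3 Proof of Lemma 3.3

Delete the signals of mass zero. If only one signal remains, there is nothing to prove. Let $Z_p$ be the set of vectors in $Z$ with the same masses $p$ as $\pi$. The point $z(\pi)$ is extreme in $Z_p$. By Straszewicz's theorem (Rockafellar, 1970, Theorem 18.6), it is a limit of exposed points of $Z_p$.

We claim that every exposed point $z'$ comes from a scorecard. Let $\sum_i\langle w_i,y_i\rangle$ be maximized over $Z_p$ only at $z'$. The vector $p$ lies in the relative interior of the simplex of feasible masses, so the mass constraints have multipliers $b_i$. Thus $z'$ maximizes over $Z$ the functional with scores $s_i=\langle w_i,\cdot\rangle+b_i$.

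Suppose $s_i=s_j$ for some $i\ne j$. Take a policy with moment vector $z'$, pool signals $i$ and $j$, and split the pool at random in the ratio $p_i:p_j$. This gives a nondeterministic maximizer with masses $p$, so its moment vector is again $z'$. By Lemma 3.1(a), $z'$ is not extreme in $Z_p$, a contradiction. Hence the scores are distinct, which proves the claim and the first assertion.

Now take scorecards whose moment vectors converge to $z(\pi)$. Normalize each difference $s_i-s_j$ to have a unit coefficient vector. Along a subsequence, these differences converge to nonzero affine functions $g_{ij}=-g_{ji}$. The convex sets
$$P_i=\{\theta\in\Theta:g_{ij}(\theta)\ge0\text{ for all }j\ne i\}$$
cover $\Theta$ and have disjoint interiors. Off the null sets $\{g_{ij}=0\}$, the scorecards eventually send $i$ at each point of $P_i$. By dominated convergence, this partition has moment vector $z(\pi)$. ∎

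## Appendix B: Omitted Proofs in Section 4

Two convex cells of positive probability with disjoint interiors are separated by a hyperplane. So a nontrivial two-cell policy consists of a halfspace and its complement. We also use the following estimate.

**Claim B.1.** *If $S=\sum_jw_j(\theta_j-\frac12)$ and the $\theta_j$ are independent and uniform on $[0,1]$, then $\Pr\big[S\ge\|w\|_2/(2\sqrt{12})\big]\ge3/32$.*

*Proof.* We have $\mathbb ES^2=\|w\|_2^2/12$ and $\mathbb ES^4\le3(\mathbb ES^2)^2$. The Paley–Zygmund inequality gives $\Pr[S^2\ge\mathbb ES^2/4]\ge3/16$, and $S$ is symmetric. ∎

### B.1 Proof of Theorem 4.1: Upper Bound Part

Let $\beta=m^{-1/10}$, $\gamma=1/m$ and $\varepsilon=\frac1{200}\sqrt{\ln m/m}$.

**The instance.** With probability $1-\beta$ the state is *low*, and $\theta_1$ is uniform on $[0,\gamma]$. Otherwise it is *high*, and $\theta_1$ is uniform on $[1-\gamma,1]$. The other attributes are independent and uniform on $[0,1]$.

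Let $\pi^*$ send $H$ with probability $\beta$ at low states and $1-\beta$ at high states, and send $L$ otherwise. Signal $H$ has probability $2\beta(1-\beta)$ and mean $\nu_H=o$. The mean $\nu_L$ of signal $L$ has first coordinate $(1+o(1))\beta^2$. Set $u(\nu_H)=1$, $u(\nu_L)=2\beta$, and $u=0$ elsewhere. Then $U(\pi^*)=(4-o(1))\beta$.

Call a cell an $H$-cell or an $L$-cell if its mean is within $\varepsilon$ of $\nu_H$ or $\nu_L$, respectively. In an $H$-cell, high states have conditional probability $\frac12+o(1)$. So $H$-cells have total probability at most $(2+o(1))\beta$, and contribute at most that much value. The $L$-cells contribute at most $2\beta$. It therefore suffices to show that a two-cell policy cannot have one cell of each kind.

**Both kinds cannot occur.** Suppose they do. Write the $H$-cell as
$$C=\{b\theta_1+S\ge t\},\qquad S=\sum_{j\ge2}w_j(\theta_j-\tfrac12).$$
Since $\beta^2\gg\varepsilon+\gamma$, both cells contain both low and high states with positive probability. The boundary hyperplane thus meets both the low and the high slab, which gives $|b|(1-2\gamma)\le\|w\|_1$. In particular $w\ne0$. Normalize $\|w\|_1=1$, so that $|b|\le2$.

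Split the attributes $2,\dots,m$ into $r=\lfloor(\ln m)/30\rfloor$ blocks of size at most $2m/r$. Apply Claim B.1 to each block, using $\|w_B\|_2\ge\|w_B\|_1\sqrt{r/(2m)}$ for a block $B$. By independence, for large $m$,
$$\Pr[S\ge h]\ge(3/32)^r>3\beta,\qquad\text{where }h=\tfrac1{10}\sqrt{r/m}.$$
On the other hand, $\Pr[S\ge t+2\gamma]\le\Pr[C\mid\text{low}]\le3\beta$. Hence $t+2\gamma>h$, and $S\ge h-4\gamma$ at every low state of $C$.

For each fixed $\theta_1$, the section of $C$ is an upper level set of the centered variable $S$. So the integral of $S$ over the high states of $C$ is nonnegative. It follows that
$$\mathbb E[S\mid C]\ge(\tfrac12-o(1))(h-4\gamma)=\frac{1-o(1)}{20\sqrt{30}}\sqrt{\frac{\ln m}m}>\varepsilon .$$
But the mean of $C$ is within $\varepsilon$ of $o$ and $\|w\|_1=1$, so $\mathbb E[S\mid C]\le\varepsilon$. This is a contradiction. ∎

### B.2 Proof of Theorem 4.1: Extra Signals

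Let $\kappa=1/(10\sqrt{\ln m})$, so that $\varepsilon=\kappa/(10\sqrt m)$. Let $F$ be $N(o,\kappa^2I)$ conditioned on $\Theta$. Each coordinate is truncated at $5\sqrt{\ln m}$ standard deviations, so
$$\mathbb E\|\theta-o\|_2^2=(m-o(1))\kappa^2. \tag{5}$$
Let $u$ be the indicator of the two points $o\pm(2\varepsilon,0,\dots,0)$. Reporting the sign of $\theta_1-\frac12$ with suitable symmetric noise induces these two means, so $\mathsf{OPT}(2)=1$.

Suppose a finite convex partition has $U_\varepsilon=1$, and consider its cells of positive probability. There are at least two, since $u_\varepsilon(o)=0$. Each has its mean within Euclidean distance $2\varepsilon+\varepsilon\sqrt m\le\kappa/5$ of $o$. Separating a cell $C$ from another cell gives a halfspace that contains $C$ and whose boundary is within $2\kappa/5$ of the mean of $C$.

We use two standard facts.

- A nonnegative log-concave random variable has standard deviation at most its mean (Barlow and Proschan, 1965). Marginals of $F$ conditioned on $C$ are log-concave, so the variance normal to that boundary is at most $4\kappa^2/25$.
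- Conditioning $N(o,\kappa^2I)$ on a convex set leaves variance at most $\kappa^2$ in every direction (Brascamp and Lieb, 1976).

Hence every cell satisfies
$$\mathbb E\big[\|\theta-o\|_2^2\mid C\big]\le(m-1)\kappa^2+\tfrac4{25}\kappa^2+\tfrac1{25}\kappa^2=(m-\tfrac45)\kappa^2 .$$
Averaging over the cells contradicts (5). ∎

### B.3 Proof of Theorem 4.2: Tightness

Let $F$ be uniform and $\delta=1/(80\sqrt m)$. Let $1-u(\mu)$ be the $\ell_\infty$-distance from $\mu$ to the pair of points $o\pm(\delta,0,\dots,0)$. The policy $\pi_\pm=\frac12\pm6\delta(\theta_1-\frac12)$ induces these two means, so $\mathsf{OPT}(2)=1$.

Consider a two-cell policy whose smaller cell $C$ has probability $p\le\frac12$. Put $e=\|\int_C(\theta-o)\,dF\|_\infty$. Since $1-u(\mu)\ge\big|\|\mu-o\|_\infty-\delta\big|$, the loss is at least
$$|e-p\delta|+|e-(1-p)\delta|\ge\max\{(1-2p)\delta,\ 2e-\delta\}.$$
If $p\le\frac14$, this is at least $\delta/2$. Otherwise write $C=\{S\ge t\}$, where $S=\langle w,\theta-o\rangle$, $\|w\|_1=1$ and $t\ge0$. Since $p>3/32$ and $S\ge0$ on $C$, Claim B.1 gives
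$$e\ge\mathbb E[S\mathbf 1_C]\ge\frac3{32}\cdot\frac{\|w\|_2}{2\sqrt{12}}\ge\frac3{64\sqrt{12m}}\ge\delta .$$
In both cases the loss is at least $\delta/2=1/(160\sqrt m)$. ∎
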